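\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}[1]{\medskip\noindent{\sc #1.} }
\newcommand{\step}[1]{\smallskip\noindent{\it #1.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\noindent
\'Equations aux d\'eriv\'ees partielles/Partial Differential Equations

\vskip1cm

\noindent
{\Large\bf Zero-mass solutions to convection-diffusion equations: a short
proof of the three asymptotic profiles}

\bigskip\hrule\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
Benachour, Karch and Lauren\c cot found three large time regimes for
zero-mass solutions to $u_t-u_{xx}+(|u|^q)_x=0$ whose primitive has a
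constant sign. The respective profiles are the derivative of the heat
kernel, the derivative of a very singular solution, and an $N$-wave. We
give a short proof of their three theorems that relies only on the
classical theory of the Cauchy problem. In particular, we prove that the
profiles do not vanish, and we construct the very singular solution along
the way.

\medskip\hrule\medskip

\noindent
{\large\bf Solutions de masse nulle d'\'equations de
convection-diffusion~: une preuve courte des trois profils asymptotiques}

\medskip

{\bf R\'esum\'e.}
Benachour, Karch et Lauren\c cot ont mis en \'evidence trois r\'egimes
asymptotiques pour les solutions de masse nulle de
$u_t-u_{xx}+(|u|^q)_x=0$ dont la primitive garde un signe constant. Nous
donnons de leurs trois th\'eor\`emes une preuve courte, fond\'ee sur la
seule th\'eorie classique du probl\`eme de Cauchy.

\medskip\hrule\medskip

\noindent
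{\bf Version fran\c caise abr\'eg\'ee}

\medskip

Soit $U$ la primitive de $u$, de valeur initiale $U_0$. Le profil de $u$
est un multiple non nul de la d\'eriv\'ee du noyau de la chaleur si
$U_0\ge0$ et $q>3/2$, si $U_0\le0$ et $q\ge2$, ou encore si $U_0\le0$ est
petite et $3/2<q<2$ (Th\'eor\`eme~\ref{th1}). Une m\^eme in\'egalit\'e
int\'egrale emp\^eche l'int\'egrale de $U$ de s'annuler \`a la limite et,
pour les donn\'ees petites, de diverger.

Si $q<3/2$ et si $U_0\ge0$ d\'ecro\^it assez vite, $U$ se rapproche de la
solution tr\`es singuli\`ere (Th\'eor\`eme~\ref{th2}). Celle-ci est
obtenue comme limite croissante, et une barri\`ere pour l'\'equation
lin\'earis\'ee fournit la convergence.

Enfin, si $U_0\le0$, une $N$-onde non triviale appara\^it lorsque
$q\le3/2$, ou lorsque $q<2$ et la donn\'ee est grande
(Th\'eor\`eme~\ref{th3}). La minoration d\'ecisive s'obtient en testant
l'\'equation contre une gaussienne en translation.

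\medskip\hrule

\section{Introduction}

We consider, for $q>1$, the Cauchy problem
\begin{equation}\label{eq}
u_t-u_{xx}+(|u|^q)_x=0\quad\mbox{in }\RR\times(0,\infty),\qquad u(0)=u_0,
\end{equation}
with
\begin{equation}\label{as}
u_0\in L^1(\RR,(1+|x|)\,dx)\cap W^{1,\infty}(\RR),\qquad
u_0\not\equiv0,\qquad\int_\RR u_0\,dx=0.
\end{equation}
Solutions of non-zero mass are asymptotically Gaussian for $q>2$ and
approach a self-similar solution of the full equation for $q=2$
\cite{EZ}, while $N$-waves appear for $q<2$ \cite{EVZ,Kim}. For zero mass,
the profile provided by these results may vanish, and a finer analysis is
needed. Karch and Schonbek \cite{KS} obtained diffusive profiles under
decay conditions on the solution of the heat equation issued from $u_0$.
Recently, Huang and Kusaba \cite{HK} treated $q>2$, and small data for
$q>3/2$, with no sign assumption. The non-vanishing of the profile enters
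there as a condition.

The subject of this note is the classification of Benachour, Karch and
Lauren\c cot \cite{note}, which consists of Theorems~\ref{th1}--\ref{th3}
below. It is expressed through the primitive
$U(x,t)=\int_{-\infty}^xu(y,t)\,dy$, which solves
\begin{equation}\label{hj}
U_t-U_{xx}+|U_x|^q=0,\qquad U(0)=U_0\in W^{1,1}(\RR)\cap W^{1,\infty}(\RR).
\end{equation}
The known proof is given in \cite{BKL} and draws on several other papers.
In the first regime it takes from \cite{BL99,BK,LS} that $\int U\,dx$ has
a finite non-zero limit. In the second it combines a compactness argument
with the existence and uniqueness theory of very singular solutions
\cite{BL01,BKoL,QW}. In the third it derives the non-decay of
$\|U(t)\|_\infty$ from a Hessian estimate, and then identifies the limits
of rescaled solutions.

None of these results is used here. Their roles are taken, respectively,
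by the integral inequality \eqref{absorb}, the linear barrier
\eqref{barrier}, and the Gaussian test \eqref{test}. The last one also
gives at once the whole range $q\le3/2$ in Theorem~\ref{th3}, which covers
the conjecture made in \cite{note}. This extension is not new: it goes
back to Gilding \cite{Gi}, as reported in \cite{La}.

\medskip

We write $G(x,t)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$, so that
$\|G_x(t)\|_1\le t^{-1/2}$. For $q<2$ we set $a=(2-q)/(q-1)$. The letters
$c$ and $C$ denote positive constants independent of time. Apart from
elementary properties of $G$ and interior parabolic estimates, we use only
the following classical facts (see \cite{AB,EZ,GGK,LSU}).

\smallskip
(P1) Problem \eqref{hj} has a unique global solution
$U\in C([0,\infty);W^{1,1}(\RR))$ with $u=U_x$ bounded. Both $U$ and $u$
are classical solutions for $t>0$, and the Duhamel formula holds. The
norms $\|U(t)\|_\infty$, $\|u(t)\|_\infty$ and $\|u(t)\|_1$ are
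non-increasing, and $\frac{d}{dt}\int U\,dx=-\|u\|_q^q$.

(P2) The maximum principle holds for bounded subsolutions of the heat
equation with a bounded drift. Hence bounded sub- and supersolutions of
\eqref{hj} with bounded $x$-derivatives can be compared. By the strong
maximum principle, if $U_0\not\equiv0$ has a constant sign, then $U$ has
this sign strictly for $t>0$.

(P3) Kato's inequality $|u|_t-|u|_{xx}+(|u|^{q-1}u)_x\le0$ holds. Thus,
for $\zeta\ge0$ with $\zeta'$ and $\zeta''$ bounded,
\begin{equation}\label{kato}
\int|u(t)|\,\zeta\,dx\le\int|u_0|\,\zeta\,dx+\|u_0\|_1\int_0^t
\left(\|\zeta''\|_\infty+\|\zeta'\|_\infty\|u(s)\|_\infty^{q-1}\right)ds.
\end{equation}
In particular, under \eqref{as}, $xu(t)$ is integrable and
$\int U(t)\,dx=-\int xu(t)\,dx$.

\smallskip
We also need two gradient bounds. They are known \cite{BL99,GGK}, and
Bernstein's method gives them in a few lines.

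\begin{lemma}\label{grad}
If $U$ solves \eqref{hj} and has a constant sign, then for $0\le s<t$
$$
2(t-s)\|u(t)\|_\infty^2\le\|U(s)\|_\infty^2,\qquad
(q-1)(t-s)\|u(t)\|_\infty^q\le\|U(s)\|_\infty.
$$
\end{lemma}

\pf{Proof}
We may take $s=0$. Put $Y=\sup U_0-U$, so that $0\le Y\le\|U_0\|_\infty$,
and $L=\partial_t-\partial_x^2+q|u|^{q-2}u\,\partial_x$. Then $Lu=0$ and
$LY=-(q-1)|u|^q$. Therefore
$$
L(2tu^2+Y^2)=-4tu_x^2+2Y\,LY\le0,\qquad
L\big((q-1)t\,\ell(u)+Y\big)\le0
$$
for every affine function $\ell\le|\cdot|^q$. Apply the maximum principle
to both expressions, and take the supremum over $\ell$.
\eop

\section{The diffusive case}

We first treat the data for which the convection affects only the
amplitude of the profile.

\begin{theorem}\label{th1}
Let $u_0$ satisfy \eqref{as}, and suppose that we are in one of the
following cases:

(i) $U_0\ge0$ and $q>3/2$;

(ii) $U_0\le0$ and $q\ge2$;

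(iii) $U_0\le0$, $3/2<q<2$, and
$\left|\int xu_0\,dx\right|\,\|u_0\|_\infty^{2q-3}$ is below a positive
constant depending only on $q$.

\noindent
Then $u\in L^q(\RR\times(0,\infty))$, the number
$$
I_\infty=-\lim_{t\to\infty}\int xu(x,t)\,dx
=-\int xu_0\,dx-\int_0^\infty\|u(t)\|_q^q\,dt
$$
is non-zero and has the sign of $U_0$, and
$$
\lim_{t\to\infty}t^{(1-1/p)/2+1/2}\,\|u(t)-I_\infty G_x(t)\|_p=0,
\qquad1\le p\le\infty.
$$
\end{theorem}

The next lemma reduces this theorem, and also Theorem~\ref{th2}, to the
convergence of $U$ in $L^1$. It is a variant of the Duhamel estimates in
\cite[Section~4]{BKL}.

\begin{lemma}\label{smooth}
Let $w\in C([1,\infty);W^{1,1}(\RR))$, with $w_x$ bounded, be a mild
solution to $w_t-w_{xx}=F$, where $|F|\le Kt^{-1/2}|w_x|+H$. Assume that,
as $t\to\infty$,
$$
\|w(t)\|_1=o(t^{-\beta}),\qquad\|H(t)\|_1=o(t^{-\beta-1}),\qquad
\|H(t)\|_\infty=o(t^{-\beta-3/2}).
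$$
Then $\|w_x(t)\|_p=o(t^{-\beta-1+1/(2p)})$ for $1\le p\le\infty$.
\end{lemma}

\pf{Proof}
Fix $\delta\in(0,1/2]$ with $\pi K\sqrt{2\delta}\le1/2$. For $t\ge2$, put
$t_0=(1-\delta)t$ and
$S=\sup_{t_0<s\le t}(s-t_0)^{1/2}\|w_x(s)\|_p$, which is finite. The
Duhamel formula started at $t_0$ gives
$$
S\le\|w(t_0)\|_p+\pi K\sqrt{2\delta}\,S+t\sup_{[t_0,t]}\|H\|_p,
$$
so that
$\sqrt{\delta t}\,\|w_x(t)\|_p\le2\|w(t_0)\|_p+2t\sup_{[t_0,t]}\|H\|_p$.
With $p=1$ we get $\|w(t)\|_\infty\le\|w_x(t)\|_1=o(t^{-\beta-1/2})$. With
$p=\infty$ we then get $\|w_x(t)\|_\infty=o(t^{-\beta-1})$. The other
values of $p$ follow by interpolation.
\eop

\pf{Proof of Theorem~\ref{th1}}
Let $m(t)=\|U(t)\|_1=\left|\int U(t)\,dx\right|>0$.

\step{Step 1: the mass of $U$ controls $u$}
Lemma~\ref{grad} and the inequality
$\|U\|_\infty^2\le\|U\|_1\|u\|_\infty$ give
$s\|u(s)\|_\infty^2\le m(s/2)\|u(s/2)\|_\infty$. Multiplying by $s$, we
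see that $S=\sup_{s\le t}s\|u(s)\|_\infty$ satisfies
$S^2\le2S\max_{[0,t]}m$. Hence
\begin{equation}\label{decay}
\|u(t)\|_\infty\le\frac2t\,\max_{[0,t]}m.
\end{equation}

\step{Step 2: $u$ controls the variation of the mass}
Let $T\ge0$ and $R>0$. Suppose that $\|u(T+\tau)\|_\infty^{q-1}\le b(\tau)$
for $0<\tau<R$, where $b\ge0$ is non-increasing on $(0,\infty)$ and
$\kappa:=\int_0^\infty b(\tau)\tau^{-1/2}\,d\tau\le1/3$. We claim that
\begin{equation}\label{absorb}
J:=\int_T^{T+R}\|u(t)\|_q^q\,dt\le\frac{m(T)}2.
\end{equation}
Indeed, by the Duhamel formula for $U$,
$$
\|u(T+\tau)\|_1\le\tau^{-1/2}m(T)
+\int_0^\tau(\tau-s)^{-1/2}\|u(T+s)\|_q^q\,ds.
$$
Multiply by $b(\tau)$, use $b(\tau)\le b(\tau-s)$ in the last term, and
integrate over $(0,R)$. This gives $J\le\kappa(m(T)+J)$, and
\eqref{absorb} follows because $J$ is finite. (The same absorption
underlies Khas'minskii's lemma.)

\step{Step 3: $m$ is bounded}
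In case (i), $m$ decreases. In case (ii) we use the Hopf--Cole
transformation, as in \cite{BKL}. With $k=\|u_0\|_\infty^{q-2}$, the
function $E=e^{-kU}-1\ge k|U|$ satisfies
$E_t-E_{xx}=ke^{-kU}(|u|^q-ku^2)\le0$. Hence $km(t)\le\|E(0)\|_1<\infty$.

In case (iii), $m(t)=m(0)+\int_0^t\|u\|_q^q\,ds$ and
$m(0)=\left|\int xu_0\,dx\right|$. Suppose that $m(R)=2m(0)$ for some
$R$. By \eqref{decay}, we can take $T=0$ and
$b(\tau)=\min\{\|u_0\|_\infty,4m(0)/\tau\}^{q-1}$ in Step~2. Indeed, since
$q>3/2$,
$$
\kappa=C(q)\left(m(0)\|u_0\|_\infty^{2q-3}\right)^{1/2},
$$
which is at most $1/3$ by the smallness assumption. Then
$m(R)\le3m(0)/2$, a contradiction.

\step{Step 4: conclusion}
In all three cases, \eqref{decay} now reads $\|u(t)\|_\infty\le C/t$. For
large $T$, Step~2 applies for every $R$ with $b(\tau)=C(T+\tau)^{1-q}$,
because then $\kappa=CT^{3/2-q}$. Thus $u\in L^q(\RR\times(0,\infty))$,
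the limit $I_\infty$ exists, and
$$
\left|I_\infty-\int U(T)\,dx\right|=\int_T^\infty\|u\|_q^q\,dt
\le\frac12\left|\int U(T)\,dx\right|.
$$
So $I_\infty$ is non-zero and has the sign of $U_0$.

Next we argue as in \cite{BGK}. For every $T$, the Duhamel formula gives
$\|U(t)-G(t-T)*U(T)\|_1\le\int_T^\infty\|u\|_q^q\,ds$, and
$G(t-T)*U(T)-G(t)\int U(T)\,dx$ tends to $0$ in $L^1$. Letting
$t\to\infty$ and then $T\to\infty$, we find that $w=U-I_\infty G$ tends to
$0$ in $L^1$. Finally,
$$
|w_t-w_{xx}|=|u|^q\le Ct^{1-q}\left(|w_x|+|G_x|\right).
$$
Since $q>3/2$, Lemma~\ref{smooth} applies with $\beta=0$ and
$H=Ct^{1-q}|G_x|$.
\eop

\section{Convergence to the very singular solution}

We now take $q<3/2$, that is $a>1$, and a non-negative primitive. Both
terms of the equation then survive in the limit.

\begin{theorem}\label{th2}
Let $1<q<3/2$ and let $u_0$ satisfy \eqref{as}. Suppose that $U_0\ge0$ and
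that $|x|^aU_0(x)\to0$ as $|x|\to\infty$. Then
$$
\lim_{t\to\infty}t^{(1-1/p)/2+a/2}\,\|u(t)-W_x(t)\|_p=0,
\qquad1\le p\le\infty,
$$
where $W(x,t)=t^{-a/2}f(x/\sqrt t)$ is the very singular solution of the
equation in \eqref{hj}.
\end{theorem}

Here ``very singular'' means that $W$ is a classical solution for $t>0$
and that, for each $r>0$,
\begin{equation}\label{vss}
\int_{|x|\le r}W(x,t)\,dx\to\infty,\qquad
\int_{|x|\ge r}W(x,t)\,dx\to0\qquad\mbox{as }t\to0.
\end{equation}
We construct such a $W$, depending only on $q$, and prove convergence to
it. The uniqueness theorem of \cite{BKoL} justifies calling it \emph{the}
very singular solution, but plays no part in the argument. The
construction is the usual monotone method of sub- and supersolutions. The
main point is Step~3, where convexity reduces the upper bound to a linear
problem.

\pf{Proof of Theorem~\ref{th2}}
For $t\ge1$, write $U(x,t)=t^{-a/2}v(y,\tau)$ with $y=x/\sqrt t$ and
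$\tau=\log t$. Since $(a+1)q=a+2$, the equation becomes
\begin{equation}\label{ss}
v_\tau=\cA v-|v_y|^q,\qquad\cA v:=v_{yy}+\frac y2\,v_y+\frac a2\,v.
\end{equation}
Comparisons on the whole line are justified by (P2) in the variables
$(x,t)$. By Lemma~\ref{grad} with $s=t/2$, a bounded non-negative solution
of \eqref{ss} with datum in $W^{1,1}\cap W^{1,\infty}$ has $v_y$ bounded,
uniformly in $\tau\ge0$.

\step{Step 1: explicit barriers}
With $z=(1+y^2)^{-1}$, a direct computation gives
$$
\cA z^{\gamma/2}=\left[\frac{a-\gamma}2
+\gamma z\Big(\gamma+\frac32-(\gamma+2)z\Big)\right]z^{\gamma/2}.
$$
Set $\phi=z^{(a+1)/2}$ and $\psi=z^{a/2}$. Both are integrable. For
$\gamma=a+1$, the bracket equals $-1/2$ at $z=0$ and $-1-a/2$ at $z=1$.
For $\gamma=a$, it is at most $Cz$. So there is a compact set
$\cK\subset\RR\setminus\{0\}$ such that
\begin{equation}\label{phipsi}
\cA\phi\le-\phi/4\quad\mbox{outside }\cK,\qquad
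\cA\psi\le C\phi\quad\mbox{on }\RR.
\end{equation}
As $\phi'$ does not vanish on $\cK$ and $q>1$, the function $B\phi$ is a
supersolution of \eqref{ss} for all large $B$.

Next, fix $\nu\in(1/4,a/4)$. Then
$$
\cA e^{-\nu y^2}=\left(\nu(4\nu-1)y^2+\frac a2-2\nu\right)e^{-\nu y^2}
\ge c(1+y^2)e^{-\nu y^2}.
$$
Let $\chi=(e^{-\nu y^2}-e^{-\nu R^2})_+$. The minimum of
$(1+y^2)e^{-\nu y^2}$ on $[-R,R]$ is attained at $0$ or at $\pm R$. Hence,
on $(-R,R)$,
$$
\cA\chi\ge c\min\left\{1,(1+R^2)e^{-\nu R^2}\right\}
-\frac a2\,e^{-\nu R^2},
$$
and we fix $R$ so large that this constant is positive. Then $\eps\chi$ is
a subsolution of \eqref{ss} on $(-R,R)$ for $0<\eps\le\eps_0$, if $\eps_0$
is small enough.

\step{Step 2: a stationary solution}
For $0<\eps\le\eps_0$, let $v^\eps$ solve \eqref{ss} with
$v^\eps(0)=\eps\chi$. It is even and non-negative, and comparison gives
$\eps\chi\le v^\eps\le B\phi$ for a large $B$. As \eqref{ss} is
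autonomous, the first inequality implies that $v^\eps$ is non-decreasing
in $\tau$. Thus $v^\eps(\tau)$ increases to an even function
$f_\eps\le B\phi$, and the convergence holds in $L^1$. Since $v^\eps_y$ is
bounded, interior parabolic estimates show that $f=f_\eps$ is a $C^2$
solution of $\cA f=|f'|^q$, with $f'$ bounded.

At a zero of $f$ we would have $f'=0$, hence $f\equiv0$ by uniqueness for
this differential equation. So $f>0$. At a critical point we therefore
have $f''=-af/2<0$, so that there is only one such point. Consequently
$yf'(y)<0$ for $y\ne0$, and $f\in W^{1,1}\cap W^{1,\infty}$.

\step{Step 3: $f$ attracts from above}
Let $f$ be any of the $f_\eps$, and let
$\cL w=\cA w-q|f'|^{q-2}f'\,w_y$ be the linearized operator. Since
$f'\phi'\ge0$ and $f'\psi'\ge0$, we have $\cL\phi\le\cA\phi$ and
$\cL\psi\le\cA\psi$. Moreover, $\cL f=-(q-1)|f'|^q$ is non-positive on
$\RR$ and negative on $\cK$. By \eqref{phipsi}, we can choose $B_1$ and
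then $B_2$ so large that $g=\phi+B_1f$ and $h=\psi+B_2g$ satisfy
$$
\cL g\le-\phi/4\le-\mu g,\qquad\cL h\le0\qquad\mbox{on }\RR.
$$
Here $\mu=1/(4+4B_1B)$, because $f\le B\phi$.

Now let $v\ge0$ be a solution of \eqref{ss} with
$v(0)\in W^{1,1}\cap W^{1,\infty}$ and $v(y,0)=o(|y|^{-a})$ at infinity.
For each $\eta>0$ there is $C_\eta$ such that
$v(0)\le\eta\psi+C_\eta\phi\le\eta h+C_\eta g$. The convexity of
$|\cdot|^q$ gives $(v-f)_\tau\le\cL(v-f)$, and the maximum principle
yields
\begin{equation}\label{barrier}
v(\tau)-f\le\eta h+C_\eta e^{-\mu\tau}g,\qquad\tau\ge0.
\end{equation}
Thus $v$ is bounded and $\|(v(\tau)-f)_+\|_1\to0$. Taking for $v$ the
stationary solution $f_{\eps'}$, we obtain $f_{\eps'}\le f_\eps$ for all
$\eps,\eps'\in(0,\eps_0]$. So $f=f_\eps$ does not depend on $\eps$.

\step{Step 4: conclusion}
Set $W(x,t)=t^{-a/2}f(x/\sqrt t)$. It satisfies \eqref{vss}, because
$a>1$, $f>0$, and $W\le B\sqrt t\,|x|^{-a-1}$.

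Let $v$ correspond to the solution $U$ of the theorem. Then
$0<v(0)=U(1)\le G(1)*U_0=o(|y|^{-a})$, so Step~3 applies. Also
$v(0)\ge\eps\chi$ for some $\eps\in(0,\eps_0]$, whence
$v(\tau)\ge v^\eps(\tau)$ and $\|(f-v(\tau))_+\|_1\to0$. Therefore
$v(\tau)\to f$ in $L^1$. For $w=U-W$, this means that
$\|w(t)\|_1=o(t^{-(a-1)/2})$.

Since $v_y$ and $f'$ are bounded, $|u|+|W_x|\le Ct^{-(a+1)/2}$ for
$t\ge1$. As $(a+1)(q-1)=1$, it follows that
$$
|w_t-w_{xx}|=\big||u|^q-|W_x|^q\big|\le Ct^{-1/2}|w_x|.
$$
Lemma~\ref{smooth} with $\beta=(a-1)/2$ and $H=0$ completes the proof.
\eop

\section{The hyperbolic case}

It remains to consider non-positive primitives and $q<2$. Let
$q'=q/(q-1)>2$, and let
$$
\Lambda(\xi)=\sup_{p\in\RR}\,(p\xi-|p|^q)=(q-1)|\xi/q|^{q'}.
$$
The $N$-wave with parameter $\sigma>0$ is
$N_{\sigma,\sigma}=-\partial_x\big(\sigma-\Lambda(xt^{-1/q})\big)_+$.
Explicitly,
$$
N_{\sigma,\sigma}(x,t)=\operatorname{sign}x
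\left(\frac{|x|}{qt}\right)^{1/(q-1)}\quad\mbox{if}\quad
\frac{|x|}{t^{1/q}}<q\left(\frac\sigma{q-1}\right)^{(q-1)/q},
$$
and $N_{\sigma,\sigma}(x,t)=0$ elsewhere.

\begin{theorem}\label{th3}
Let $1<q<2$, and let $u_0$ satisfy \eqref{as} with $U_0\le0$. Suppose
that $\|U_0\|_\infty\|u_{0,x}\|_\infty^{1-2/q}$ exceeds a constant
depending only on $q$, or that $q\le3/2$. Then
$\sigma:=\lim_{t\to\infty}\|U(t)\|_\infty$ belongs to $(0,\infty)$, and
$$
\lim_{t\to\infty}t^{(1-1/p)/q}\,\|u(t)-N_{\sigma,\sigma}(t)\|_p=0,
\qquad1\le p<\infty.
$$
\end{theorem}

In \cite{note}, the size condition is removed only for
$q<4/(1+\sqrt3)<3/2$. We have also corrected two misprints. There,
$\sigma$ is printed as the limit of $\|u(t)\|_\infty$, which is $0$ by
Lemma~\ref{grad}, and the right endpoint of the $N$-wave carries the
exponent $1/(q-1)$. The intended statement is the one above, as
\cite[Theorem~2.6 and Proposition~2.1]{BKL} show.

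Put $V=-U\ge0$, so that $V_t=V_{xx}+|V_x|^q$, and write $V_0=-U_0$. The
following inequality gives both the positivity of $\sigma$ and the sharp
lower bound for $V$. It combines the Gaussian test function familiar from
Fujita's blow-up problem with the duality behind the Hopf--Lax and
stochastic control formulas.

\begin{lemma}\label{gauss}
There is $C_0=C_0(q)$ such that, for $s\ge0$, $t,\theta>0$ and
$x,x_0\in\RR$,
\begin{multline}\label{test}
\big(G(t+\theta)*V(s+t)\big)(x)\ge\big(G(\theta)*V(s)\big)(x_0)\\
-\left[\Lambda\Big(\frac{x-x_0}{t^{1/q}}\Big)^{1/q'}
+\big(C_0\theta^{-a/2}\big)^{1/q'}\right]^{q'}.
\end{multline}
\end{lemma}

\pf{Proof}
Let $\xi=(x-x_0)/t$, $\rho(y,\tau)=G(y-x_0-\xi\tau,\tau+\theta)$ and
$\Phi(\tau)=\int V(y,s+\tau)\rho(y,\tau)\,dy$. The two convolutions in
\eqref{test} are $\Phi(t)$ and $\Phi(0)$. Since
$\rho_\tau=\rho_{yy}-\xi\rho_y$, an integration by parts and the
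definition of $\Lambda$ give
$$
\Phi'(\tau)=\int\left(|V_y|^q+\Big(\xi-\frac{2\rho_y}\rho\Big)V_y\right)
\rho\,dy
\ge-\int\Lambda\Big(\xi+\frac\eta{\tau+\theta}\Big)
G(\eta,\tau+\theta)\,d\eta.
$$
Integrate over $(0,t)$ and apply Minkowski's inequality in $L^{q'}$ for
the measure $G(\eta,\tau+\theta)\,d\eta\,d\tau$. The contribution of $\xi$
is $t\Lambda(\xi)=\Lambda((x-x_0)t^{-1/q})$. The other contribution is at
most
$$
\int_0^\infty\!\!\int\Lambda\Big(\frac\eta{\tau+\theta}\Big)
G(\eta,\tau+\theta)\,d\eta\,d\tau
=C\int_0^\infty(\tau+\theta)^{-q'/2}\,d\tau=C_0\theta^{-a/2},
$$
because $q'/2-1=a/2>0$.
\eop

\pf{Proof of Theorem~\ref{th3}}

\step{Step 1: $\sigma$ is positive}
The limit $\sigma$ exists and is finite by (P1). Taking $x=x_0$ in
\eqref{test} and letting $t\to\infty$, we get
\begin{equation}\label{crit}
\sigma\ge\|G(\theta)*V(s)\|_\infty-C_0\theta^{-a/2},
\qquad s\ge0,\quad\theta>0.
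\end{equation}
We have $\|G(\theta)*V_0-V_0\|_\infty\le\theta\|u_{0,x}\|_\infty$. The
choice $s=0$, $\theta=\|U_0\|_\infty/(2\|u_{0,x}\|_\infty)$ therefore
gives
$$
\sigma\ge\frac{\|U_0\|_\infty}2\left[1-C(q)
\left(\|U_0\|_\infty\|u_{0,x}\|_\infty^{1-2/q}\right)^{-q'/2}\right],
$$
which is positive under the size condition.

Now let $q\le3/2$, and suppose that $\sigma=0$. As $\theta\to\infty$,
$\sqrt{4\pi\theta}\,(G(\theta)*V(s))(0)$ tends to $\|V(s)\|_1>0$. This
contradicts \eqref{crit} if $q<3/2$, since then $a>1$. If $q=3/2$, then
$a=1$, and \eqref{crit} shows that $\|V(s)\|_1\le\sqrt{4\pi}\,C_0$ for all
$s$. This is impossible, as is known from \cite{LS}, for the following
reason. By H\"older's inequality,
$$
\|V\|_\infty^{4/3}\le\frac43\int V^{1/3}|u|\,dx
\le\frac43\,\|V\|_1^{1/3}\|u\|_{3/2}.
$$
Since $V(t)\ge G(t)*V_0$, we would have
$\frac d{dt}\|V\|_1=\|u\|_{3/2}^{3/2}\ge c\|V\|_\infty^2\ge c/t$ for
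$t\ge1$, and $\|V\|_1$ would be unbounded.

\step{Step 2: convergence of the primitive}
Let $\tilde V(y,t)=V(yt^{1/q},t)$. We show that
\begin{equation}\label{point}
\lim_{t\to\infty}\tilde V(y,t)=(\sigma-\Lambda(y))_+
\qquad\mbox{for every }y\in\RR.
\end{equation}
By Lemma~\ref{grad}, $\|u(t)\|_\infty\le Ct^{-1/q}$. Hence
\begin{equation}\label{moll}
\|G(\theta)*V(t)-V(t)\|_\infty\le C\sqrt\theta\;t^{-1/q}.
\end{equation}
Given $\eps>0$, choose $\theta$ with $C_0\theta^{-a/2}\le\eps$. By
\eqref{moll}, there are $s$ and $x_0$ with
$(G(\theta)*V(s))(x_0)\ge\sigma-\eps$. Take $x=y(s+t)^{1/q}$ in
\eqref{test}. As $q<2$, \eqref{moll} shows that the left-hand side is
$\tilde V(y,s+t)+o(1)$ when $t\to\infty$. So
$$
\liminf_{t\to\infty}\tilde V(y,t)\ge\sigma-\eps
-\left[\Lambda(y)^{1/q'}+\eps^{1/q'}\right]^{q'}.
$$
Letting $\eps\to0$ and using $V\ge0$, we obtain the lower bound in
\eqref{point}.

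For the upper bound we mollify an inviscid solution, a standard device for
convex Hamiltonians. The function
$Z(x,t)=(\sigma+\eps-\Lambda(xt^{-1/q}))_+$ is locally Lipschitz
continuous for $t>0$, with $Z_t=|Z_x|^q$ and $|Z_x|\le Ct^{-1/q}$ almost
everywhere. Choose $s$ with $\|V(s)\|_\infty\le\sigma+\eps$. Since $V(s)$
vanishes at infinity, $V(s)\le\eps+Z(\theta)$ for some large $\theta$. By
Jensen's inequality, $\bar V(t)=\eps+G(t)*Z(t+\theta)$ satisfies
$$
\bar V_t-\bar V_{xx}=G(t)*|Z_x(t+\theta)|^q\ge|\bar V_x|^q.
$$
By comparison,
$V(s+t)\le\bar V(t)\le\eps+Z(t+\theta)+Ct^{1/2-1/q}$. Thus
$\limsup_{t\to\infty}\tilde V(y,t)\le(\sigma-\Lambda(y))_++2\eps$, and
\eqref{point} is proved.

\step{Step 3: a one-sided bound}
We need the Oleinik-type estimate $u_x\le Ct^{-2/q}$ of \cite{Kim,BKL}. It
can be obtained by comparing $U$ with an average of two translates,
without differentiating or regularizing the equation.

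Fix $t>0$. On $[t/2,t]$ we have $|u|\le K:=Ct^{-1/q}$, and
$|p|^q-kp^2/2$ is convex on $[-K,K]$ for $k=q(q-1)K^{q-2}$. For
$\lambda>0$ and $s\in[t/2,t]$, let $x_\pm=x\pm\lambda(s-t/2)$ and
$$
P(x,s)=\frac{U(x_+,s)+U(x_-,s)}2,\qquad d=\frac{u(x_+,s)-u(x_-,s)}2.
$$
Then $P(t/2)=U(t/2)$ and
$$
P_s-P_{xx}+|P_x|^q\le\lambda d-\frac k2\,d^2\le\frac{\lambda^2}{2k}.
$$
By comparison, $P(t)\le U(t)+\lambda^2t/(4k)$. With $\delta=\lambda t/2$,
this reads
$$
U(x+\delta,t)+U(x-\delta,t)-2U(x,t)\le\frac{2\delta^2}{kt}
=C\delta^2t^{-2/q}.
$$

\step{Step 4: conclusion}
By Step~3, the functions $\tilde V(y,t)+Cy^2$ are convex in $y$. They
converge pointwise by \eqref{point}, so their derivatives converge
wherever the limit is differentiable. Thus
$$
\tilde u(y,t):=t^{1/q}u(yt^{1/q},t)=-\tilde V_y(y,t)\longrightarrow
N_{\sigma,\sigma}(y,1)\quad\mbox{for almost every }y.
$$
Moreover, $\tilde u$ is bounded. To control its tails, take a smooth
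$\zeta_0$ with values in $[0,1]$, equal to $0$ on $[-1,1]$ and to $1$
outside $[-2,2]$. Use \eqref{kato} with
$\zeta(x)=\zeta_0(x/(Rt^{1/q}))$. Since
$\int_0^t\|u(s)\|_\infty^{q-1}\,ds\le Ct^{1/q}$, we get
$$
\int_{|y|>2R}|\tilde u(y,t)|\,dy\le\int_{|x|>Rt^{1/q}}|u_0|\,dx
+\frac{Ct^{1-2/q}}{R^2}+\frac CR.
$$
The right-hand side tends to $C/R$ as $t\to\infty$, and $R$ is arbitrary.
Hence $\tilde u(t)\to N_{\sigma,\sigma}(1)$ in $L^1$, and by boundedness
in $L^p$ for every finite $p$. This is the assertion of the theorem,
written in the variable $y$.
\eop

\noindent{\it Remark.}
(a) By \eqref{crit}, a non-zero $N$-wave appears as soon as
$\theta^{a/2}\|G(\theta)*U_0\|_\infty>C_0$ for one value of $\theta$. This
condition involves no derivative of the datum.

(b) Like \cite{note}, we have worked on the line. We make no claim about
the multidimensional results of \cite{BKL}.

\end{document}
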